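# The Lebesgue constants of Jacobi series are strictly increasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lebesgue constants of Jacobi series increase strictly with the degree for all $\alpha,\beta\ge-\frac12$, and also whenever $\alpha+\beta\ge0$. Their endpoint version increases whenever $\alpha+\beta\ge-1$. Apart from the trigonometric case, such results were known only when one parameter is $0$. We also extend the extremal and equal-phase comparison theorems of Castillo and Hang to two parameters. For the extremal inequalities we find the exact range of $\beta$ when $\alpha\le0$ or $\alpha\ge1$.

## 1. Known and new results

Let $\alpha,\beta>-1$ and $w(x)=(1-x)^\alpha(1+x)^\beta$. Let $K_n$ be the reproducing kernel of the polynomials of degree at most $n$ in $L^2(w)$. The Lebesgue constant and its endpoint version are
$$\Lambda_n=\max_{|x|\le1}\int_{-1}^1|K_n(x,y)|w(y)\,dy,\qquad \ell_n=\int_{-1}^1|K_n(1,y)|w(y)\,dy .$$
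By [10, (4.5.3)], the substitution $y=1-2t$ carries the measure $K_n(1,y)w(y)\,dy$ to $g_n(t)\,dt$ on $(0,1)$, where
$$g_n(t)=\frac{\Gamma(n+\alpha+\beta+2)}{\Gamma(\alpha+1)\Gamma(n+\beta+1)}\,t^\alpha(1-t)^\beta P_n^{(\alpha+1,\beta)}(1-2t).$$
Let $t_{1,n}<\dots<t_{n,n}$ be the zeros of $g_n$ in $(0,1)$, and put
$$F_n(t)=\int_t^1g_n,\qquad E_{k,n}=|F_n(t_{k,n})|.$$
For $\alpha=0$, $F_n$ is the weighted Jacobi–Radau function $Q_{n+1}^{(\beta)}$ of [2]. The *extremal inequalities* are
$$E_{k,n+1}>E_{k,n}\qquad\text{for all }1\le k\le n. \tag{E}$$

### Previous results

- Gronwall proved that the classical Fourier Lebesgue constants ($\alpha=\beta=-\frac12$) increase; see [8, §1].
- Rau [9], Lorch [7], and Frenzen and Wong [3] obtained asymptotics for Jacobi series.
- Qu and Wong [8] proved Szegő's conjecture that $\Lambda_n$ increases for $\alpha=\beta=0$. Wong and Zhang [11] proved (E) in that case.
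- The strongest results we know are due to Castillo and Hang [2], who build on Castillo [1]. For $\alpha=0$ and $\beta\ge-\frac13$ they prove an equal-phase comparison and deduce (E) and $\ell_{n+1}>\ell_n$. They obtain $\Lambda_{n+1}>\Lambda_n$ when one parameter is $0$ and the other lies in $[-\frac13,0]$.

The paper [2] leaves open the optimal range of (E), even for $\alpha=0$. It also shows that for $\alpha\ne0$ the function $F_n$ satisfies no second-order equation of the kind its method needs.

### New results

**Theorem 1.**

(a) If $\alpha+\beta\ge-1$, then $\ell_{n+1}>\ell_n$ for all $n\ge0$.

(b) If $\min(\alpha,\beta)\ge-\frac12$ or $\alpha+\beta\ge0$, then $\Lambda_{n+1}>\Lambda_n$ for all $n\ge0$.

(c) Some restriction is needed in (a): if $\alpha=\beta$ is close enough to $-1$, then $\ell_2<\ell_1$.

Consider a sphere, or a real, complex, quaternionic or octonionic projective space, of real dimension $d$. By the addition formula, the $L^\infty$ operator norm of the projection onto the first $n+1$ eigenspaces of the Laplacian is $\ell_n$. Here $\alpha=d/2-1$, and $\beta=\alpha,-\frac12,0,1,3$ respectively. So these norms increase strictly on all these spaces.

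**Theorem 2.** If (E) holds, then
$$\beta\ge-\tfrac12\quad\text{and}\quad\alpha+3\beta+1\ge0. \tag{1}$$
Conversely, (E) holds if (1) holds and $\alpha+6\beta+2\ge0$. In particular:

- for $-1<\alpha\le0$, (E) holds if and only if $\beta\ge-(\alpha+1)/3$;
- for $\alpha\ge1$, (E) holds if and only if $\beta\ge-\frac12$.

Condition (1) alone is not sufficient: (E) fails at $(\alpha,\beta)=(\frac12,-\frac12)$.

The case $\alpha=0$ answers the question left in [2]. Theorem 2 also shows that the termwise comparison used there cannot give Theorem 1.

For the last result, let $m\ge1$, $\omega_m=\sqrt{(m+\alpha)(m+\beta)}$, and
$$Q_m(\theta)=\cos^{2\beta+2}\tfrac\theta2\;\frac{P_{m-1}^{(\alpha,\beta+1)}(\cos\theta)}{P_{m-1}^{(\alpha,\beta+1)}(1)}.$$
Define the Prüfer amplitude $r_m>0$ and the continuous phase $\phi_m$ on $[0,\pi)$ by
$$Q_m=r_m\cos\phi_m,\qquad Q_m'=-\omega_mr_m\sin\phi_m,\qquad \phi_m(0)=0.$$
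Write $\Theta_m=\phi_m^{-1}$ and $R_m=r_m\circ\Theta_m$. These are always defined near $0$.

**Theorem 3.** Let $\alpha>-\frac12$. If $3\beta+1\ge\alpha$, then $\phi_m$ extends to a homeomorphism of $[0,\pi]$ onto $[0,(m-\frac12)\pi]$, $r_m$ extends continuously, and
$$\Theta_{m+1}(s)<\Theta_m(s),\qquad R_{m+1}(s)>R_m(s)\qquad\bigl(0<s\le(m-\tfrac12)\pi\bigr).$$
If $3\beta+1<\alpha$, then $R_{m+1}(s)<R_m(s)$ for all small $s>0$.

The principal theorem of [2] is the case $\alpha=0$. Our proof of Theorem 3 adapts the method of [1, 2].

Theorems 1 and 2 rest on a different idea. The *difference* $F_n-F_{n+1}$ satisfies a second-order equation for all parameters, and both $g_n$ and $g_{n+1}$ are first-order expressions in it. We compare the two sides of each of its extrema to get Theorem 1, and the two sides of each of its zeros to get Theorem 2.

## 2. One function governs two consecutive kernels

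The reproducing property gives $F_n(0)=1$ and
$$j\int_0^1t^{j-1}F_n\,dt=\int_0^1t^jg_n\,dt=0\qquad(1\le j\le n).$$
So $F_n$ changes sign at least $n$ times in $(0,1)$. Since $F_n(1)=0$, Rolle's theorem shows that $F_n$ has exactly $n$ zeros in $(0,1)$, each followed by one zero of $g_n$. Hence
$$F_n(t_{k,n})=(-1)^kE_{k,n},\qquad \ell_n=1+2\sum_{k=1}^nE_{k,n}. \tag{2}$$
For $\alpha=0$ this is the total-variation formula of [2].

Fix $n\ge0$. In Sections 2–5 we use the variable $u=\log t$ and the notation
$$p=\alpha+1,\quad B=n+1,\quad A=B+p+\beta,\quad \lambda=AB,\quad r=\frac t{1-t}.$$
Primes on functions of $u$ denote $d/du$; thus $r'=r(1+r)$. Put $X=tg_{n+1}$ and $Y=tg_n$.

**Lemma 4.** There is a constant $C>0$ such that
$$Z=C\,t^p(1-t)^{\beta+1}\,{}_2F_1(-n,A+1;p+1;t) \tag{3}$$
satisfies
$$X=Z+Z'/B,\qquad Y=Z-Z'/A, \tag{4}$$
$$Z''-(p-\beta r)Z'+\lambda rZ=0. \tag{5}$$
Moreover, $X$ and $Y$ satisfy
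$$U''-\bigl(p+(1-\beta)r\bigr)U'+\mu rU=0, \tag{6}$$
with $\mu=\lambda+A$ and $\mu=\lambda-B$ respectively.

*Proof.* Write $[a,b]=t^p\,{}_2F_1(a+p,b+p;p+1;t)$. Euler's transformation gives
$$Y=C_n[B,1-A],\qquad X=C_{n+1}[B+1,-A],\qquad Z=C[B,-A],$$
where
$$C_n=\frac{\Gamma(n+\alpha+\beta+2)(\alpha+2)_n}{\Gamma(\alpha+1)\Gamma(n+\beta+1)\,n!}.$$
Take $C=C_nA/(B+\beta)=C_{n+1}B/(B+p)$. On the coefficient of $t^{p+j}$, the two operators in (4) act as multiplication by $(B+p+j)/B$ and $(B+\beta-j)/A$. Comparing coefficients gives (4). The hypergeometric equation for $U=[a,b]$ reads
$$U''-\bigl(p+(p+a+b)r\bigr)U'-ab\,rU=0,$$
which gives (5) and (6). ∎

The polynomial in (3) is a multiple of $P_n^{(\alpha+1,\beta+1)}(1-2t)$. So, as a function of $u$, $Z$ has $n$ simple zeros $\zeta_1<\dots<\zeta_n$. It tends to $0$ at $\zeta_0=-\infty$ and at $\zeta_{n+1}=0$.

Let $x_k=\log t_{k,n+1}$ and $y_k=\log t_{k,n}$. Apply Rolle's theorem to $e^{Bu}Z$, $e^{-Au}Z$ and $Z$, and count zeros, noting that $Z'$ is $t^p(1-t)^\beta$ times a polynomial of degree $n+1$. We find that $x_k\in(\zeta_{k-1},\zeta_k)$, that $y_k\in(\zeta_k,\zeta_{k+1})$, and that $Z'$ has exactly one zero $m_k$ in $(\zeta_k,\zeta_{k+1})$. Since $Z'/Z$ equals $A$ at $y_k$ and $-B$ at $x_{k+1}$,
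$$x_k<\zeta_k<y_k<m_k<x_{k+1}<\zeta_{k+1}\qquad(1\le k\le n).$$
Define
$$a_k=\int_{x_k}^{\zeta_k}|X|\,du\quad(1\le k\le n+1),\qquad b_k=\int_{\zeta_k}^{y_k}|Y|\,du\quad(1\le k\le n).$$
By (4), $F_n-F_{n+1}=(1/A+1/B)Z$. So $F_n$ and $F_{n+1}$ agree at each $\zeta_k$. Integrating from there and using the signs in (2), we get
$$E_{k,n+1}-E_{k,n}=a_k-b_k\quad(1\le k\le n),\qquad E_{n+1,n+1}=a_{n+1}. \tag{7}$$
Summing and regrouping gives
$$\ell_{n+1}-\ell_n=2a_1+2\sum_{k=1}^n(a_{k+1}-b_k). \tag{8}$$

## 3. Proof of Theorem 1

### Part (a)

By (8), it suffices to show that $a_{k+1}>b_k$ for $1\le k\le n$. Changing signs if necessary, assume $Z>0$ on $(\zeta_k,\zeta_{k+1})$, and let $M=Z(m_k)$.

For $0<z<M$, let $u_-<m_k<u_+$ be the two points of this interval where $Z=z$. Let $r_-<r_+$ be the values of $r$ there, and put
$$\xi(z)=\frac z{Z'(u_-)}>0,\qquad \eta(z)=-\frac z{Z'(u_+)}>0.$$
Using (4) and taking $z$ as the variable of integration,
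$$b_k=\int_0^M\Bigl(\frac1A-\xi\Bigr)_+dz,\qquad a_{k+1}=\int_0^M\Bigl(\frac1B-\eta\Bigr)_+dz. \tag{9}$$
We claim that
$$\lambda(\eta-\xi)<\max(\beta,0)\qquad(0<z<M). \tag{10}$$

By (5), $y=Z/Z'$ satisfies $y'=1-py+ry(\lambda y+\beta)$. Also $z\,du/dz=y$ on each branch. Therefore
$$z\frac{d\log\xi}{dz}=1-p\xi+r_-\xi(\lambda\xi+\beta),\qquad z\frac{d\log\eta}{dz}=1+p\eta+r_+\eta(\lambda\eta-\beta).$$
Wherever (10) fails, we have $\eta\ge\xi$, $\lambda\eta-\beta\ge\lambda\xi$ and $\lambda\xi+\beta\le\lambda\eta$. Hence
$$z\frac{d\log\eta}{dz}\ \ge\ 1+p\eta+\lambda r_+\xi\eta\ >\ 1-p\xi+\lambda r_-\xi\eta\ \ge\ z\frac{d\log\xi}{dz}.$$
At such a point $\eta$ and $\eta/\xi$ have positive derivatives, and so does $\eta-\xi=\eta(1-\xi/\eta)$.

Thus if (10) fails at $z_0$, it fails on all of $[z_0,M)$, and there $\eta/\xi$ increases strictly from a value at least $1$. But $Z''(m_k)\neq0$ by (5), so
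$$\eta/\xi=|Z'(u_-)/Z'(u_+)|\to1\qquad(z\uparrow M).$$
This contradiction proves (10).

If $\alpha+\beta\ge-1$, then $A-B=\alpha+\beta+1\ge\max(\beta,0)$. So (10) gives $1/B-\eta>1/A-\xi$. Since $b_k>0$, (9) yields $a_{k+1}>b_k$. ∎

### Part (b)

This reduction is standard and is also used in [2]. By reflection we may assume $\alpha\ge\beta$. Put $\psi_j=P_j^{(\alpha,\beta)}/P_j^{(\alpha,\beta)}(1)$. Gasper [4, 5] proved the following: if $\alpha\ge\beta>-1$, and either $\beta\ge-\frac12$ or $\alpha+\beta\ge0$, then for $x,y\in[-1,1]$ there is a probability measure $\nu_{x,y}$ on $[-1,1]$ with
$$\psi_j(x)\psi_j(y)=\int\psi_j\,d\nu_{x,y}\qquad\text{for all }j.$$

The operator $T_xf(y)=\int f\,d\nu_{x,y}$ is a positive contraction in the uniform norm. It preserves $\int fw$ for polynomials, and hence for all continuous $f$. Since $K_n(x,\cdot)=T_xK_n(1,\cdot)$,
$$\int|K_n(x,\cdot)|\,w\le\int T_x|K_n(1,\cdot)|\,w=\ell_n.$$
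So $\Lambda_n=\ell_n$, and (a) applies. ∎

### Part (c)

Let $\alpha=\beta=\varepsilon-1$ and $\varepsilon\downarrow0$. We have $\ell_n=1+2\int(g_n)_-$. For $n=1,2$, the gamma factor in $g_n$ is $\varepsilon(1+o(1))$.

For $n=1$ the polynomial factor is $(1+2\varepsilon)(1-t)-\varepsilon$. It is negative when $1-t<\tau:=\varepsilon/(1+2\varepsilon)$, and
$$\int_0^\tau\varepsilon s^{\varepsilon-1}(1-s/\tau)\,ds=\frac{\tau^\varepsilon}{1+\varepsilon}\to1.$$
Thus $\ell_1=1+2\varepsilon+o(\varepsilon)$.

For $n=2$ the polynomial factor tends to $(1-t)(1-3t)$ and is positive at $t=1$. Its negative part is therefore $O(1-t)$ and vanishes near $t=0$, uniformly for small $\varepsilon$. Dominated convergence gives
$$\ell_2=1+2\varepsilon\int_{1/3}^1(3-1/t)\,dt+o(\varepsilon)=1+2\varepsilon(2-\log3)+o(\varepsilon).$$
Since $\log3>1$, we get $\ell_2<\ell_1$ for small $\varepsilon$. ∎

## 4. Theorem 2: sufficiency

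Fix $1\le k\le n$. Write $\zeta=\zeta_k$, and let $t_0,r_0$ be the values of $t,r$ at $\zeta$. By (7) we must show that $a_k>b_k$. Divide $X,Y,Z$ by $Z'(\zeta)$, so that
$$Z(\zeta)=0,\qquad Z'(\zeta)=1,$$
and call the rescaled integrals $a$ and $b$.

### 4.1. The case $\beta\ge0$

Here $A\ge B+p$. Put $L(s)=-Z(\zeta-s)$, $R(s)=Z(\zeta+s)$, $s_L=\zeta-x_k$ and $s_R=y_k-\zeta$. Then
$$a=\frac1B\int_0^{s_L}(L'-BL)\,ds,\qquad b=\frac1A\int_0^{s_R}(R'-AR)\,ds.$$
Each integrand is positive until it vanishes at the upper limit. The functions $L,L'$ are positive on $(0,s_L]$, and $R,R'$ are positive on $(0,s_R]$. Since $r$ increases and $\beta\ge0$, (5) gives on these intervals
$$L''+pL'+\lambda r_0L>0,\qquad R''-pR'+\lambda r_0R<0.$$

Consequently $e^{ps}\bigl((L'+pL)R-LR'\bigr)$ increases strictly from $0$ on the common interval. There we get
$$L'/L+p>R'/R,\qquad L>e^{-ps}R,\qquad L'/L-B>R'/R-A.$$
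It follows that $s_L>s_R$, and that $L'-BL\ge e^{-ps}(R'-AR)$ on $[0,s_R]$.

On $[0,s_R]$ the function $y=R/R'$ satisfies $y\le1/A$ and $y'\ge1-py$. So $e^{ps}(1-py)$ is nonincreasing, and
$$e^{-ps}\ge1-py\ge1-p/A\ge B/A.$$
Hence $a>b$.

### 4.2. The case $-\frac12\le\beta<0$

Put
$$\nu=-\beta,\quad f=\frac{1+\nu}3,\quad c=\frac{1-2\nu}3,\quad \gamma=p-3\nu,\quad \delta=A-B=\gamma+2\nu.$$
Then $0<\nu,f\le\frac12$ and $c=1-2f=f-\nu\ge0$. Also $\gamma=\alpha+3\beta+1\ge0$ and $A>B\ge2$.

**Step 1: a change of variable that preserves the integrals.** Let $\sigma=\nu+fr$. Define $\rho$ and $v$ by
$$\rho'=\sigma\rho,\quad \rho(\zeta)=1,\qquad v'=\rho,\quad v(\zeta)=0.$$
For $U=X$ or $U=Y$ put $V=U/\rho$, so that $U\,du=V\,dv$. Since $p+(1-\beta)r=3\sigma+\gamma$, equation (6) becomes
$$V_{vv}-\frac\gamma\rho V_v+qV=0,\qquad q=\frac{\mu r+\kappa}{\rho^2},\qquad \kappa=\sigma'-2\sigma^2-\gamma\sigma. \tag{11}$$

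Let $\mathcal D=d/du-2\sigma$ and $J=cr(3+r)\ge0$. Direct calculation gives
$$\mathcal Dr=J,\qquad \mathcal D\sigma=fJ-2\nu\sigma,\qquad \mathcal DJ=c(3+r)J+crr'\ge0.$$
Thus $\kappa=fJ-\delta\sigma$. Since $\mu\ge B(A-1)>\delta f$,
$$\rho^2q'=\mathcal D(\mu r+\kappa)=(\mu-\delta f)J+f\,\mathcal DJ+2\nu\delta\sigma>0.$$
So $q$ is strictly increasing, for both values of $\mu$.

**Step 2: the data at $\zeta$.** The reciprocals of the zeros of the polynomial in (3) sum to $(B-1)(A+1)/(p+1)$. Hence $1/t_0<\lambda/(p+1)$. As $\sigma\le(1+r)/2=r/(2t)$, we get
$$\kappa_0:=\kappa(\zeta)\ge-\frac{\delta}{2(p+1)}\lambda r_0>-\frac12\lambda r_0. \tag{12}$$
The values of $q$ at $\zeta$, for $X$ and for $Y$, are
$$q_L=(\lambda+A)r_0+\kappa_0,\qquad q_R=(\lambda-B)r_0+\kappa_0.$$
Both are positive, by (12) and $A>2$. By (4) and (5), at $\zeta$ we have
$$V=\frac1B,\quad \frac{V_v}V=A-cr_0\quad\text{for }X;\qquad V=-\frac1A,\quad \frac{V_v}V=-(B+cr_0)\quad\text{for }Y.$$
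Put $S_L=(A-cr_0)_+$ and $S_R=B+cr_0$. For $S\ge0$ and $Q>0$ let
$$I(S,Q)=\int_0^1\frac{y\,dy}{\sqrt{S^2+Q(1-y^2)}}=\frac1{S+\sqrt{S^2+Q}}.$$

**Step 3: an upper bound for $b$.** Take $U=Y$ and $\varphi(s)=-AV|_{v=s}$, from $s=0$ to its first zero. Then $\varphi(0)=1$, $\varphi'(0)=-S_R$ and $Ab=\int\varphi\,ds$. Since $q>q_R>0$ for $s>0$, (11) shows that $\varphi'<0$ throughout, and
$$(\varphi'^2+q_R\varphi^2)'=\frac{2\gamma}\rho\varphi'^2-2(q-q_R)\varphi\varphi'>0$$
in the interior. Thus $\varphi'^2>S_R^2+q_R(1-\varphi^2)$. Taking $\varphi$ as the variable of integration gives
$$Ab<I(S_R,q_R). \tag{13}$$

**Step 4: a lower bound for $a$.** Take $U=X$ and $\varphi(s)=BV|_{v=-s}$, from $s=0$ to its first zero $T$. Now
$$\varphi''+(\gamma/\rho)\varphi'+q\varphi=0,$$
where $q\le q_L$ and $q$ is strictly decreasing in $s$. Hence $\varphi'\exp\int_0^s(\gamma/\rho)$ first decreases and then possibly increases. It is negative at $T$. So there is $s_0\ge0$ with $\varphi'>0$ on $[0,s_0)$ and $\varphi'<0$ on $(s_0,T]$.

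Whether or not $s_0=0$, we have $\varphi(s_0)\ge1$ and $\varphi'(s_0)=-S_L\varphi(s_0)$. On $[s_0,T]$,
$$(\varphi'^2+q_L\varphi^2)'=-\frac{2\gamma}\rho\varphi'^2+2(q_L-q)\varphi\varphi'\le0.$$
The same change of variable gives
$$Ba\ge\varphi(s_0)I(S_L,q_L)\ge I(S_L,q_L). \tag{14}$$

**Step 5: comparing the bounds.** Let $M_R=A/I(S_R,q_R)$ and $M_L=B/I(S_L,q_L)$. By (13) and (14), it suffices to show that $M_R\ge M_L$. These numbers are the unique positive roots of
$$M^2-2AS_RM-A^2q_R\qquad\text{and}\qquad M^2-2BS_LM-B^2q_L.$$
Evaluating the second quadratic at $M_R$, we see that we need
$$\Phi:=2(AS_R-BS_L)M_R+A^2q_R-B^2q_L\ge0.$$

We have $M_R\ge2AS_R=2(\lambda+Acr_0)$. If $S_L>0$, then $AS_R-BS_L=(A+B)cr_0$. If $S_L=0$, then $2AS_RM_R\ge4(\lambda+Acr_0)^2\ge16\lambda Acr_0$. In both cases
$$2(AS_R-BS_L)M_R\ge4(A+B)c\lambda r_0.$$
Also
$$A^2q_R-B^2q_L=(A+B)\bigl((\delta-1)\lambda r_0+\delta\kappa_0\bigr).$$
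Using (12) and $4c+\delta-1=c+\gamma$, we get $\Phi\ge(A+B)\lambda r_0\Psi$, where
$$\Psi(\alpha,\beta)=c+\gamma-\frac{\delta^2}{2(p+1)}=\frac{3\alpha+11\beta+4}3-\frac{(\alpha+\beta+1)^2}{2(\alpha+2)}.$$

The function $\Psi$ is concave on $\alpha>-2$. It increases in $\alpha$, since $\partial_\alpha\Psi=1-\tau+\tau^2/2>0$ with $\tau=\delta/(\alpha+2)$. Moreover,
$$\Psi(-1,0)=\tfrac13,\qquad \Psi(0,-\tfrac13)=0,\qquad \Psi(1,-\tfrac12)=\tfrac18.$$
The hypotheses $\alpha+3\beta+1\ge0$ and $\alpha+6\beta+2\ge0$ put $(\alpha,\beta)$ on or to the right of the broken line through these three points. Hence $\Psi\ge0$, and $a>b$. ∎

## 5. Theorem 2: necessity

**The condition $\alpha+3\beta+1\ge0$.** Take $k=1$, normalise as in Section 4, and let $n\to\infty$. By [10, Theorem 8.1.2], $r_0=O(n^{-2})$. So (5) gives, uniformly for $|s|\le2/n$,
$$Z(\zeta+s)=s+\tfrac12ps^2+O(n^{-3}),\qquad Z'(\zeta+s)=1+ps+O(n^{-2}).$$
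By (4), $\zeta-x_1=1/B+O(n^{-2})$ and $y_1-\zeta=1/A+O(n^{-2})$. Integration gives
$$a=\frac1{2B^2}-\frac p{3B^3}+O(n^{-4}),\qquad b=\frac1{2A^2}+\frac p{3A^3}+O(n^{-4}).$$
Thus
$$a-b=\frac{\alpha+3\beta+1}{3n^3}+O(n^{-4}).$$
If $\alpha+3\beta+1<0$, then (7) gives $E_{1,n+1}<E_{1,n}$ for all large $n$.

**The condition $\beta\ge-\frac12$.** Let $W(z)=(z/2)^{\beta+1}J_{\beta+1}(z)$, so that $W'=(z/2)^{\beta+1}J_\beta(z)$. Integrating the Mehler–Heine formula [10, Theorem 8.1.1] near $t=1$ gives, uniformly for bounded $z\geq0$,
$$(-1)^n\,\Gamma(\alpha+1)\,n^{\beta+1-\alpha}F_n\Bigl(1-\frac{z^2}{4n^2}\Bigr)\to W(z).$$
Let $j_1<j_2$ be the first two positive zeros of $J_\beta$. In the variable $z$, the last two zeros of $g_n$ tend to $j_1$ and $j_2$. Hence
$$E_{n,n+1}/E_{n,n}\to|W(j_2)/W(j_1)|.$$
Bessel's equation gives $(W^2+W'^2)'=2(2\beta+1)W'^2/z$. If $\beta<-\frac12$, the limit is therefore less than $1$, and (E) fails.

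**The point $(\frac12,-\frac12)$.** With $t=\sin^2(\theta/2)$,
$$\pi g_1\,dt=(1+2\cos\theta-3\cos2\theta)\,d\theta,$$
$$\pi g_2\,dt=(1+2\cos\theta+2\cos2\theta-5\cos3\theta)\,d\theta.$$
The first interior zeros are at $\cos\theta_1=-\frac23$ and $\cos\theta_2=(\sqrt{21}-4)/10$ respectively. So
$$\pi(1+E_{1,1})=\theta_1+\tfrac43\sqrt5=5.281\ldots,$$
$$\pi(1+E_{1,2})=\theta_2+2\sin\theta_2+\sin2\theta_2-\tfrac53\sin3\theta_2=5.266\ldots.$$
Hence $E_{1,2}<E_{1,1}$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

We follow the scheme of [1, 2], with a linear differential equation in place of their small-phase expansions. Euler's transformation gives
$$Q_m={}_2F_1\bigl(m+\alpha,-m-\beta;\alpha+1;\sin^2\tfrac\theta2\bigr).$$
Hence $Q_m''+HQ_m'+\omega_m^2Q_m=0$, where
$$H=(\alpha+\tfrac12)\cot\tfrac\theta2+(\beta+\tfrac12)\tan\tfrac\theta2.$$
The Prüfer equations are
$$\phi_m'=\omega_m-H\sin\phi_m\cos\phi_m,\qquad r_m'/r_m=-H\sin^2\phi_m.$$
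Put $\chi=(2\beta+1)/(2\alpha+1)$, $x=\tan^2\frac\theta2$ and $\mathcal L=(1/H)'$. Then
$$(2\alpha+1)\mathcal L=\frac{(1-\chi x)(1+x)}{(1+\chi x)^2},\qquad (2\alpha+1)\frac{d\mathcal L}{dx}=\frac{1-3\chi+\chi(\chi-3)x}{(1+\chi x)^3}. \tag{15}$$

Assume first that $3\beta+1\ge\alpha$, that is, $\chi\ge\frac13$. Then $H$ is positive. It decreases until the point $\theta_*$ where $x=1/\chi$, and increases afterwards. The last numerator in (15) is affine in $x$, nonpositive at $0$ and negative at $1/\chi$. So $\mathcal L$ is positive and strictly decreasing on $(0,\theta_*)$, and nonpositive on $[\theta_*,\pi)$.

**The phases.** We have $\phi_m'(0)=\omega_m/(2\alpha+2)>0$. Near $\pi$, $Q_m$ is $(\pi-\theta)^{2\beta+2}$ times a nonvanishing analytic function. Thus $r_m(\pi)=0$, and $\cot\phi_m=-\omega_mQ_m/Q_m'$ extends analytically to $\pi$. This gives $\cot\phi_m(\pi)=0$ and $\phi_m'(\pi)=\omega_m/(2\beta+2)>0$. Also
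$$H(\theta_*)=2\sqrt{(\alpha+\tfrac12)(\beta+\tfrac12)}<2\omega_m,$$
so $\phi_m'(\theta_*)>0$.

At a zero of $\phi_m'$ we would have $\phi_m''=-\omega_mH'/H$. This excludes a first zero in $(0,\theta_*)$ and a last zero in $(\theta_*,\pi)$. Hence $\phi_m'>0$. Since $Q_m$ has $m-1$ interior zeros, $\phi_m(\pi)=(m-\frac12)\pi$.

The difference $\phi_{m+1}-\phi_m$ is positive near $0$. At any interior zero it would have derivative $\omega_{m+1}-\omega_m>0$, so it stays positive. Therefore $\Theta_{m+1}<\Theta_m$.

**The amplitudes.** For $0<s<(m-\frac12)\pi$ and $j=m,m+1$, put
$$q_j=\frac{H(\Theta_j)}{\omega_j},\qquad D_j=1-q_j\sin s\cos s=\frac{\phi_j'(\Theta_j)}{\omega_j}>0,\qquad \mathcal L_j=\mathcal L(\Theta_j).$$
Then $(1/q_j)'=\mathcal L_j/D_j$. So $d=1/q_{m+1}-1/q_m$ satisfies $d(0+)=0$ and
$$d'+Gd=\frac{\mathcal L_{m+1}-\mathcal L_m}{D_{m+1}},\qquad G=\frac{\mathcal L_mq_mq_{m+1}\sin s\cos s}{D_mD_{m+1}}. \tag{16}$$
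On a small interval $(0,s_1]$, both $G$ and the right side are positive. There $d(s)\exp(-\int_s^{s_1}G)$ increases strictly from $0$, so $d>0$.

At a first zero of $d$ we would have $H(\Theta_{m+1})>H(\Theta_m)$. This forces $\Theta_{m+1}<\theta_*$, and hence $\mathcal L_{m+1}>\mathcal L_m$. Then (16) gives $d'>0$, which is impossible at a first zero. So $q_m>q_{m+1}$ throughout.

Finally, $R_m(0)=R_{m+1}(0)=1$ and
$$\frac d{ds}\log\frac{R_{m+1}}{R_m}=\frac{(q_m-q_{m+1})\sin^2s}{D_mD_{m+1}}. \tag{17}$$
This gives $R_{m+1}>R_m$ on the open interval. At $s=(m-\frac12)\pi$ we have $R_m=0<R_{m+1}$.

**Sharpness.** If $\chi<\frac13$, then (15) shows that $\mathcal L$ is positive and strictly increasing near $0$. For small $s>0$ we still have $\Theta_{m+1}<\Theta_m$, $q_j>0$, $D_j>0$ and $G>0$. The right side of (16) is now negative, so $d<0$. By (17), $R_{m+1}<R_m$ for small $s>0$. ∎

## 7. What remains open

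Theorem 2 decides (E) everywhere outside the triangle with vertices $(0,-\frac13)$, $(\frac12,-\frac12)$ and $(1,-\frac12)$. We have not found the exact boundary inside that triangle. Nor have we determined where $\ell_n$ is monotone when $\alpha+\beta<-1$, or whether $\Lambda_n$ is monotone outside the range of Theorem 1(b).

## References

The hypergeometric and Bessel identities used above can be found in [6, 10].

1. K. Castillo, *A proof of the Szegő conjecture on Jacobi extrema*, arXiv:2608.01404 (2026).
2. K. Castillo and P.-C. Hang, *Equal-phase monotonicity for weighted Jacobi–Radau functions and Jacobi Lebesgue constants*, arXiv:2609.13030 (2026).
3. C. L. Frenzen and R. Wong, *Asymptotic expansions of the Lebesgue constants for Jacobi series*, Pacific J. Math. 122 (1986), 391–415.
4. G. Gasper, *Positivity and the convolution structure for Jacobi series*, Ann. of Math. 93 (1971), 112–118.
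5. G. Gasper, *Banach algebras for Jacobi series and positivity of a kernel*, Ann. of Math. 95 (1972), 261–280.
6. N. N. Lebedev, *Special Functions and Their Applications*, Dover, 1972.
7. L. Lorch, *The Lebesgue constants for Jacobi series. I*, Proc. Amer. Math. Soc. 10 (1959), 756–761; *II*, Amer. J. Math. 81 (1959), 875–888.
8. C. K. Qu and R. Wong, *Szegő's conjecture on Lebesgue constants for Legendre series*, Pacific J. Math. 135 (1988), 157–188.
9. H. Rau, *Über die Lebesgueschen Konstanten der Reihenentwicklungen nach Jacobischen Polynomen*, J. Reine Angew. Math. 161 (1929), 237–254.
10. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
11. R. Wong and J.-M. Zhang, *On the relative extrema of the Jacobi polynomials $P_n^{(0,-1)}(x)$*, SIAM J. Math. Anal. 25 (1994), 776–811.
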